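\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsbsy,mathrsfs}

\newcommand{\z}{\zeta}
\newcommand{\D}{\Delta}
\newcommand{\h}{{\mathscr H}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\boldsymbol m}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\ri}{{\rm i}}
\newcommand{\OL}{{\rm OL}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\bl}{\blacksquare}
\newcommand{\Pf}{{\bf Proof. }}

\newtheorem{thm}{\hspace{\parindent}Theorem}[section]
\newtheorem{lem}[thm]{\hspace{\parindent}Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Krein's trace formula for operator Lipschitz functions and the bilateral shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
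We give an elementary proof of the theorem of Aleksandrov and Peller that Krein's trace formula for unitary operators with trace class difference is valid for all operator Lipschitz functions. The proof uses neither double operator integrals nor Schur multipliers. We reduce the problem to perturbations of a bilateral shift and then apply Fej\'er's theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}
\label{intro}

Trace formulae in perturbation theory go back to I.M. Lifshits \cite{L} and M.G. Krein \cite{Kr1}. For self-adjoint operators $A$ and $B$ whose difference lies in the trace class $\bS_1$, they expressed $\trace(f(A)-f(B))$ as the integral of $f'$ against a function that depends only on $A$ and $B$. Krein treated unitary operators in \cite{Kr2}. He showed that if $U$ and $V$ are unitary and $U-V\in\bS_1$, then there is an integrable function $\bxi$ on the unit circle $\T$ such that
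\begin{equation}
\label{krein}
\trace\big(f(U)-f(V)\big)=\int_\T f'(\tau)\bxi(\tau)\,d\tau
\end{equation}
whenever the Fourier series of $f'$ converges absolutely. The validity of \eqref{krein} for trigonometric polynomials already determines $\bxi$ up to an additive constant, and any such $\bxi$ is called a {\it spectral shift function} for $(U,V)$.

The integrals in these formulae make sense for every Lipschitz function $f$. The traces need not, as Yu.B. Farforovskaya \cite{F} showed for self-adjoint operators. V.V. Peller proved \eqref{krein} for the Besov class $B^1_{\infty,1}(\T)$ in \cite{Pe1}. The exact range of validity was found by Peller \cite{Pe2} in the self-adjoint case and by A.B. Aleksandrov and Peller \cite{AP1} in the unitary case. A continuous function $f$ on $\T$ is called {\it operator Lipschitz}, $f\in\OL(\T)$, if
$$
\|f(U)-f(V)\|\le\const\|U-V\|
$$
for all unitary $U$ and $V$; the best constant is denoted by $\|f\|_\OL$. Theorem 4.1 of \cite{AP1} asserts that {\it formula \eqref{krein} is valid for all $f\in\OL(\T)$ and all unitary $U$ and $V$ with $U-V\in\bS_1$}. No larger class is possible: it was already known that for any other continuous $f$ there is such a pair with $f(U)-f(V)\notin\bS_1$, see \cite{AP2}, Th. 3.6.5 and the remark after it.

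The proof in \cite{AP1} develops a method of Birman and Solomyak \cite{BS}. One joins $U$ to $V$ by a path, differentiates $f$ along it in the strong operator topology, writes the derivative as a double operator integral, computes its trace and integrates. This rests on substantial results: the differentiability of operator Lipschitz functions at every point \cite{JW}, the description of Schur multipliers as a Haagerup tensor product, and the existence of a Haagerup expansion of the divided difference of $f$ with continuous factors. The later proofs of trace formulae for maximal classes of functions that we know of follow the same scheme, see \cite{MNP} and \cite{APZ}. Coine's results \cite{Co} on differentiability in Schatten norms offer an alternative for the differentiation step, after which the trace of a double operator integral still has to be computed.

The purpose of this paper is to prove the theorem without any of these tools. We use only the spectral theorem, basic properties of the trace class, and Fej\'er means. Trigonometric polynomials are not dense in $\OL(\T)$. Nevertheless, we show that the Fej\'er means $f_n$ of any $f\in\OL(\T)$ satisfy
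$$
f_n(U)-f_n(V)\to f(U)-f(V)\quad\mbox{in the norm of }\bS_1,
$$
so that one can simply pass to the limit in \eqref{krein}. The reason is that $f(\z U)-f(\z V)$ is a continuous $\bS_1$-valued function of $\z\in\T$. This continuity is nearly obvious for trace class perturbations of a bilateral shift $W$, since $\z W$ is unitarily equivalent to $W$. The general case reduces to this one when a suitable common direct summand is added to $U$ and $V$.

The idea of looking at rotations comes from \cite{AP1}. There the continuity of the scalar function $\z\mapsto\trace(f(\z U)-f(\z V))$ is derived from the trace formula (Th. 4.2), and the authors point out that an independent proof of it would give the trace formula back. Our contribution is such a proof.

In \S\:\ref{norm} we recall, with a short proof, the known fact that operator Lipschitz functions are Lipschitz in the trace norm. The continuity under rotations is established in \S\:\ref{rot}, and the trace formula is deduced in \S\:\ref{main}. As in \cite{AP1}, the function $\bxi$ is taken there from Krein's theorem. In \S\:\ref{exist}, which is not needed for the rest, we show that the same rotations also prove the existence of $\bxi$.

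We denote by $\m$ normalized Lebesgue measure on $\T$. Hilbert spaces are assumed separable. This costs nothing: the smallest subspace that reduces $U$ and $V$ and contains the range of the compact operator $U-V$ is separable, and $U=V$ on its orthogonal complement.

\section{\bf Operator Lipschitz functions and the trace norm}
\label{norm}

The following estimate is well known, see \cite{AP2}, \S\:3.6, and \cite{MNP}, \S\:3. It is what gives a meaning to the left-hand side of \eqref{krein}. We include a proof, assembled from standard devices, to make clear that it does not depend on the theory of double operator integrals.

\begin{lem}
\label{lip}
If $f\in\OL(\T)$, and $U$ and $V$ are unitary operators with $U-V\in\bS_1$, then $f(U)-f(V)\in\bS_1$ and
\begin{equation}
\label{s1}
\|f(U)-f(V)\|_{\bS_1}\le\|f\|_\OL\|U-V\|_{\bS_1}.
\end{equation}
\end{lem}

\Pf Given a bounded operator $X$, put
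$$
Z=\begin{pmatrix}U&0\\0&V\end{pmatrix},\qquad
Y=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
$$
Apply the definition of $\|f\|_\OL$ to $Z$ and $e^{\ri tY}Ze^{-\ri tY}$, divide by $|t|$ and let $t\to0$. We get $\|f(Z)Y-Yf(Z)\|\le\|f\|_\OL\|ZY-YZ\|$. The off-diagonal entries of $ZY-YZ$ are $UX-XV$ and $V(UX-XV)^*U$. They have the same norm, and so
\begin{equation}
\label{comm}
\|f(U)X-Xf(V)\|\le\|f\|_\OL\|UX-XV\|.
\end{equation}

Suppose first that the space is finite-dimensional. Expanding both sides, we see that
$$
\trace\big((f(U)-f(V))(UX-XV)\big)=\trace\big((U-V)(f(U)X-Xf(V))\big).
$$
If $U$ and $V$ have no common eigenvalue, the map $X\mapsto UX-XV$ is one-to-one, hence onto, and \eqref{s1} follows from \eqref{comm} by duality. Otherwise we replace $V$ with $\z V$, $\z\in\T\setminus\{1\}$, and let $\z\to1$.

In infinite dimensions, take an orthonormal basis of eigenvectors of the compact normal operator $C=VU^*-I$, and let $P_n$ be the orthogonal projection onto the span of the first $n$ of them. Write $U=e^{\ri B}$ with $B$ bounded and self-adjoint. The unitary operators
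$$
U_n=e^{\ri P_nBP_n}\quad\mbox{and}\quad V_n=(I+CP_n)U_n
$$
are the identity on the kernel of $P_n$. By the finite-dimensional case,
$$
\|f(U_n)-f(V_n)\|_{\bS_1}\le\|f\|_\OL\|CP_n\|_{\bS_1}\le\|f\|_\OL\|U-V\|_{\bS_1}.
$$
We have $U_n^{\pm1}\to U^{\pm1}$ and $V_n^{\pm1}\to V^{\pm1}$ strongly. Since $f$ is a uniform limit of trigonometric polynomials, $f(U_n)-f(V_n)\to f(U)-f(V)$ strongly. Closed balls of $\bS_1$ are closed in the strong operator topology, which gives \eqref{s1}. $\bl$

\section{\bf Continuity under rotations in the trace norm}
\label{rot}

This section is devoted to the following result.

\begin{thm}
\label{cont}
Let $f\in\OL(\T)$ and let $U$ and $V$ be unitary operators with $U-V\in\bS_1$. Then
$$
D(\z)\df f(\z U)-f(\z V),\quad\z\in\T,
$$
is a continuous function from $\T$ to $\bS_1$.
\end{thm}

By a {\it bilateral shift} we mean an operator unitarily equivalent to multiplication by the independent variable on a space $L^2(\T,{\mathscr E})$ of functions with values in a Hilbert space ${\mathscr E}$.

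\begin{lem}
\label{shift}
For every unitary operator $U$ on a Hilbert space $\h$, there are a unitary operator $U'$ and a bilateral shift $W$ such that $(U\oplus U')-W\in\bS_1$.
\end{lem}

The ingredients of the proof are classical. The operator $W_0$ below is a form of Sch\"affer's unitary dilation of the contraction $U\cos K$. Its absolute continuity, which we check directly, is an easy case of a theorem of Sz.-Nagy and Foia\c s, see \cite{SNF}, Ch.~I, \S\:5, and Ch.~II, Th.~6.4. That theorem was applied in \cite{MNP}, together with double operator integrals, to prove that spectral shift is absolutely continuous. For the general theory of unitary equivalence modulo $\bS_1$ in the self-adjoint case, see \cite{CP}.

\medskip

\Pf Let $\h_n$, $n\in\Z$, be copies of $\h$, and let $S$ be the operator on $\bigoplus_n\h_n$ that maps each $\h_n$ identically onto $\h_{n+1}$. Fix a trace class operator $K$ on $\h$ with trivial kernel such that $0\le K\le I$. Let $G$ be the unitary operator on $\h\oplus\bigoplus_n\h_n$ that acts as
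$$
\begin{pmatrix}\cos K&-\sin K\\ \sin K&\cos K\end{pmatrix}
\quad\mbox{on}\quad\h\oplus\h_0
$$
and as the identity on $\h_n$ for $n\ne0$. Put $W_0=(U\oplus S)G$. Since $G-I\in\bS_1$, we have $(U\oplus S)-W_0\in\bS_1$.

Let us show that the spectral measure $E$ of $W_0$ is absolutely continuous. As $W_0\h_n=\h_{n+1}$ for $n\ne0$, we have for every $k\ge1$
$$
W_0^k\h_n=\h_{n+k}\quad\mbox{if }n\ge1,\qquad
W_0^{-k}\h_n=\h_{n-k}\quad\mbox{if }n\le0.
$$
In either case, each $y\in\h_n$ satisfies $(W_0^ky,y)=0$ for all $k\ne0$, that is, $(E(\cdot)y,y)=\|y\|^2\m$. Suppose that $\m(\D)=0$. Then $E(\D)$ vanishes on every $\h_n$, so its range lies in $\h$. If $x$ is in this range, then so is $W_0x$. Hence the component of $W_0x$ in $\h_1$, which equals $(\sin K)x$, is zero. Thus $x=0$, and $E(\D)=0$.

By the spectral theorem, $W_0$ is therefore unitarily equivalent to multiplication by the independent variable on $\bigoplus_jL^2(\D_j,\m)$ for some Borel sets $\D_j\subset\T$. Let $W_1$ be multiplication by the independent variable on $\bigoplus_jL^2(\T\setminus\D_j,\m)$. Then $W=W_0\oplus W_1$ is a bilateral shift, and we take $U'=S\oplus W_1$. $\bl$

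\medskip

{\bf Proof of Theorem \ref{cont}.}
By Lemma \ref{lip}, $D$ takes values in $\bS_1$. It is enough to prove continuity at $1$, since we can pass to the pair $(\z_0U,\z_0V)$ for any $\z_0\in\T$. Replacing $U$ and $V$ with $U\oplus U'$ and $V\oplus U'$ only changes $D(\z)$ to $D(\z)\oplus0$. So by Lemma \ref{shift} we may assume that the space is $L^2(\T,{\mathscr E})$ and
$$
U-W\in\bS_1,\quad V-W\in\bS_1,\quad\mbox{where}\quad(Wg)(\tau)=\tau g(\tau).
$$

Define unitary operators $R_\z$ by $(R_\z g)(\tau)=g(\bar\z\tau)$. Then $\z R_\z WR_\z^*=W$, and $R_\z\to I$ strongly as $\z\to1$. The latter implies that
\begin{equation}
\label{conj}
\lim_{\z\to1}\|R_\z TR_\z^*-T\|_{\bS_1}=0,\quad T\in\bS_1.
\end{equation}
Indeed, this is clear for rank one operators, and their linear span is dense in $\bS_1$.

Consider the unitary operators $U_\z=\z R_\z UR_\z^*$ and $V_\z=\z R_\z VR_\z^*$. We have
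$$
U_\z-U=\z R_\z(U-W)R_\z^*-(U-W),
$$
and likewise for $V$. By \eqref{conj},
\begin{equation}
\label{omega}
\omega(\z)\df\|U_\z-U\|_{\bS_1}+\|V_\z-V\|_{\bS_1}\to0\quad\mbox{as}\quad\z\to1.
\end{equation}
Since $R_\z D(\z)R_\z^*=f(U_\z)-f(V_\z)$, we have
\begin{equation}
\label{key}
R_\z D(\z)R_\z^*-D(1)=\big(f(U_\z)-f(U)\big)-\big(f(V_\z)-f(V)\big).
\end{equation}
Lemma \ref{lip} and the unitary invariance of the trace norm now give
$$
\|D(\z)-D(1)\|_{\bS_1}\le\|f\|_\OL\,\omega(\z)+\|D(1)-R_\z D(1)R_\z^*\|_{\bS_1}.
$$
Both terms tend to $0$ by \eqref{omega} and \eqref{conj}. $\bl$

\section{\bf The trace formula and Fej\'er means}
\label{main}

We can now prove the theorem of Aleksandrov and Peller.

\begin{thm}
\label{ap}
Let $U$ and $V$ be unitary operators with $U-V\in\bS_1$ and let $\bxi$ be a spectral shift function for $(U,V)$. Then for every $f\in\OL(\T)$, the operator $f(U)-f(V)$ is of trace class and satisfies \eqref{krein}.
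\end{thm}

\Pf The first assertion is contained in Lemma \ref{lip}. Let $\Phi_n$ be the Fej\'er kernels and let
$$
f_n(\tau)=\int_\T f(\z\tau)\Phi_n(\z)\,d\m(\z)
$$
be the Fej\'er means of $f$. They are trigonometric polynomials, so
\begin{equation}
\label{poly}
\trace\big(f_n(U)-f_n(V)\big)=\int_\T f_n'(\tau)\bxi(\tau)\,d\tau.
\end{equation}
The kernels $\Phi_n$ form an approximate identity. Hence, by Theorem \ref{cont},
$$
f_n(U)-f_n(V)=\int_\T D(\z)\Phi_n(\z)\,d\m(\z)\to D(1)=f(U)-f(V)
$$
in the norm of $\bS_1$. Thus the left-hand side of \eqref{poly} tends to that of \eqref{krein}.

Taking scalar unitary operators in the definition of $\OL(\T)$, we see that $f$ is Lipschitz. So $f'$ exists almost everywhere and is bounded, and the functions $\tau f_n'(\tau)$ are the Fej\'er means of $\tau f'(\tau)$. Therefore $|f_n'|\le\|f'\|_{L^\infty}$ and $f_n'\to f'$ almost everywhere. By dominated convergence, the right-hand side of \eqref{poly} tends to that of \eqref{krein}. $\bl$

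\section{\bf Rotations and the existence of a spectral shift function}
\label{exist}

Theorem \ref{ap} is now proved. We add that the construction of \S\:\ref{rot} also supplies the function $\bxi$, so that even the reference to \cite{Kr2} can be avoided.

\begin{thm}[Krein]
If $U$ and $V$ are unitary and $U-V\in\bS_1$, then there is $\bxi\in L^1(\T)$ such that \eqref{krein} holds for all trigonometric polynomials.
\end{thm}

The proof begins with the argument of Birman and Solomyak \cite{BS}, which is elementary for polynomials and produces a measure (see also \cite{DS}). It ends with the classical criterion of absolute continuity that goes back to Plessner \cite{Pl}.

\medskip

\Pf Write $U=e^{\ri A}V$, where $A$ is self-adjoint with spectrum in $[-\pi,\pi]$. Then $\|A\|_{\bS_1}\le\frac\pi2\|U-V\|_{\bS_1}$. Put $V(t)=e^{\ri tA}V$. The product rule and the cyclicity of the trace give
$$
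\frac d{dt}\trace\big(V(t)^k-V^k\big)=\ri k\trace\big(AV(t)^k\big),\quad k\in\Z.
$$
Hence, for every trigonometric polynomial $p$,
\begin{equation}
\label{bs}
\big|\trace\big(p(U)-p(V)\big)\big|
=\Big|\int_0^1\trace\big(AV(t)p'(V(t))\big)\,dt\Big|
\le\frac\pi2\|p'\|_{L^\infty}\|U-V\|_{\bS_1}.
\end{equation}

Every trigonometric polynomial $q$ has the form $q(\tau)=\widehat q(0)+\tau p'(\tau)$, where the trigonometric polynomial $p$ is unique up to a constant and $\|p'\|_{L^\infty}\le2\|q\|_{L^\infty}$. By \eqref{bs} and the Riesz representation theorem, there is a complex Borel measure $\mu$ on $\T$ such that
$$
\int_\T q\,d\mu=\trace\big(p(U)-p(V)\big)
$$
for all such $q$ and $p$. Adding a common direct summand to $U$ and $V$ does not change $\mu$, so we may use the operators $U_\z$ and $V_\z$ of \S\:\ref{rot}. The polynomial $q(\z\tau)$ corresponds to $p(\z\tau)$. Taking traces in \eqref{key} with $f=p$ and applying \eqref{bs} to the pairs $(U_\z,U)$ and $(V_\z,V)$, we obtain
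$$
\Big|\int_\T\big(q(\z\tau)-q(\tau)\big)\,d\mu(\tau)\Big|\le\pi\,\omega(\z)\|q\|_{L^\infty}.
$$
Trigonometric polynomials are dense in $C(\T)$, so $|\mu(\bar\z\D)-\mu(\D)|\le\pi\,\omega(\z)$ for every Borel set $\D$. If $\m(\D)=0$, then $\mu(\bar\z\D)=0$ for almost all $\z$ by Fubini's theorem. Letting $\z\to1$ through such points, we get $\mu(\D)=0$ from \eqref{omega}. Thus $\mu$ is absolutely continuous, and the required function is given by $\bxi(\tau)\,d\tau=\tau\,d\mu(\tau)$. $\bl$

\end{document}
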